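# Undetectable eccentric harmonics make the error on line-of-sight acceleration fall as the inverse square of the signal-to-noise ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

Eccentric harmonics bring the early inspiral of a compact binary into the detector band, where a line-of-sight acceleration (LSA) $\Gamma$ produces its largest dephasing. Existing forecasts keep finitely many harmonics, or discard those below a threshold in signal-to-noise ratio (SNR). We sum all of them, for the leading-order adiabatic inspiral with orthogonal harmonics. The Fisher information on $\Gamma$ is then infinite, and the mean log-likelihood has a cusp $-K|\Gamma|/2$ with an explicit slope $K\propto{\rm SNR}^2$. We prove that the maximum-likelihood error on a small acceleration falls as ${\rm SNR}^{-2}$ when the binary parameters are fitted jointly in an identifiable neighborhood, and that no estimator has a better rate. Degeneracies reduce the slope by at most a factor of four. A per-harmonic threshold allows only ${\rm SNR}^{-7/5}$, and loses a factor of about $\sqrt{n_c}$ when $n_c$ harmonics are kept. We also obtain the required signal duration and, for flat noise, an optimal eccentricity of about $0.19$ at the low-frequency cutoff. For a real binary, the quadratic law applies from when the near-parabolic bursts are collectively detectable until they are individually detectable.

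## I. Introduction

The acceleration of a merging binary along the line of sight probes its surroundings, and eccentricity makes it easier to measure [1–4]. The underlying Rømer delay has been computed along eccentric inspirals [5] and included in burst-timing models [6]. Several recent analyses infer eccentricity and LSA jointly [7–9].

The strongest demonstration of the gain in full parameter estimation is due to Takátsy, Puecher, Morras and Zwick [1]. They start the waveform when the first detectable harmonic enters the band. They report improvements of about $5$ at SNR $\sim10$ and about $50$ at SNR $\sim100$, and note that a tenfold increase in SNR can improve the precision a hundredfold. Their Fisher forecasts drop each harmonic with squared SNR below $1/2$. They describe this cut as heuristic and leave a sound treatment of weak harmonics open. At larger eccentricities their results are also limited by the starting frequency. The best attainable precision is therefore unknown.

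In this paper we determine it asymptotically, with no cut and no starting frequency. The information turns out to lie in harmonics that are individually far below threshold. Using them beats the prescription of Ref. [1] by a factor that grows as ${\rm SNR}^{3/5}$.

Several ingredients are known. The saturation of strongly dephased harmonics was discussed in Refs. [1,4]. Kyutoku and Seto [10] observed that Fisher elements involving the orbital phase diverge as $e\to1$. The parabolic spectrum is given in Ref. [11], and the role of early bursts in the SNR is studied in Refs. [12,13]. Bounds beyond the Fisher matrix were applied to inspirals in Ref. [14]. The limiting likelihood that we find is familiar from change-point problems [15,16].

Section II sets out the model, Sec. III gives the results and their range of validity, and Sec. IV discusses them. The longer proofs are in the appendices. All quoted numbers are evaluations of closed formulas. We use $G=c=1$ and detector-frame masses.

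## II. Methods

The mechanism can be seen heuristically. Traced backwards, an eccentric binary tends to a parabolic orbit with a fixed periastron, so its bursts have a fixed spectrum. The energy emitted earlier than a time $\tau$ before merger scales as $\tau^{-2}$. A signal with SNR $\rho$ is therefore collectively detectable back to $\tau\propto\rho$. Since the LSA delay is $\Gamma\tau^2/2$, the resolution in $\Gamma$ should scale as $\rho^{-2}$.

### A. Phase shift in the early inspiral

Let $\Gamma=a_\parallel/c$. As in Ref. [1], LSA changes the phase of harmonic $n$ by

$$\Delta\psi_n(f)=\pi\Gamma f\,\tau_n(f)^2, \tag{1}$$

where $\tau_n(f)$ is the time before coalescence at which the orbital frequency is $F=f/n$.

Write $M=m_1+m_2$, $\epsilon=1-e^2$ and $p=a\epsilon$. The Peters equations [17] are

$$p=p_\infty e^{12/19}\Big(\frac{304+121e^2}{425}\Big)^{870/2299},\qquad 
\dot\epsilon=\frac{2m_1m_2M}{15p^4}\,e^2(304+121e^2)\,\epsilon^{3/2}. \tag{2}$$

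For any $e>0$, the early-time limit $p_\infty$ is finite. Define

$$f_p=\frac1{2\pi}\sqrt{\frac{M}{p_\infty^3}},\qquad \tau_p=\frac{3p_\infty^4}{85m_1m_2M},\qquad b=\tau_pf_p^{1/3},\qquad \mathcal E=\frac{m_1m_2\tau_p^2}{2p_\infty}. \tag{3}$$

Integrating Eq. (2) near $\epsilon=0$ gives

$$\tau=\tau_p\epsilon^{-1/2}+\tau_c+O(\epsilon^{1/2}),\quad F=f_p\epsilon^{3/2}[1+O(\epsilon)],\quad N=\tfrac12f_p\tau_p\,\epsilon\,[1+O(\epsilon)]. \tag{4}$$

Here $\tau_c$ is a constant and $N$ counts orbits from $e=1$. The binding energy is asymptotically $\mathcal E/\tau^2$, and

$$\tau_n(f)=b\,(n/f)^{1/3}+\tau_c+O(n^{-1/3}). \tag{5}$$

The LSA phase thus grows as $n^{2/3}$ at large $n$. The growth $n^{16/3}$ of Refs. [1,4] applies while the orbit is nearly circular.

### B. Likelihood

We use the stationary-phase waveform in a band $[f_0,f_{\max}]$, with Gaussian noise of continuous positive spectral density $S(f)$. We treat different harmonics as orthogonal, as Ref. [1] does in its harmonic decomposition of the Fisher matrix. Section III E checks the cusp without this assumption.

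With $u_n=2\tilde h_n/\sqrt S$, the distance between two signals is

$$d^2(\theta,\theta')=\sum_{n\ge1}\int|u_n(f;\theta)-u_n(f;\theta')|^2df. \tag{6}$$

If $\theta_0$ is the true parameter, the log-likelihood ratio is exactly

$$\ln\Lambda(\theta)=Z(\theta)-\tfrac12d^2(\theta,\theta_0). \tag{7}$$

The noise term $Z$ is a centered Gaussian field with $Z(\theta_0)=0$ and ${\rm Var}[Z(\theta)-Z(\theta')]=d^2(\theta,\theta')$.

### C. Analysis setup

Appendix A shows that the leading-order waveform has the form

$$u_n=\rho\,n^{-5/6}A_n(f;\theta)\exp i\big[\alpha n+\beta n^{2/3}f^{1/3}+\gamma n^{1/3}f^{2/3}\big], \tag{8}$$

where $\rho$ is a fiducial SNR. The coefficient $-\alpha$ is the mean anomaly extrapolated to $e=1$, while $\beta=\pi b^2\Gamma$ and $\gamma=-3\pi b+2\pi b\tau_c\Gamma$.

We take $\theta=(\alpha,\beta,\gamma,\xi)$ as coordinates. The vector $\xi$ contains the remaining parameters, including the distance relative to its fiducial value. The prior range $\Theta$ is a fixed closed box with sides at most $1/2$ in fixed units, and $\Gamma=0$ passes through its interior. The proofs use Eqs. (1), (5), (8) and two conditions.

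**(A)** The complex amplitudes $A_n$ and their $\theta$ derivatives are bounded uniformly in $n,f,\theta$. Moreover, $|A_n|^2$ converges uniformly to a continuous function $w(f;\theta)$ that is positive on a fixed sub-band.

**(B)** On $\Theta$, $d(\theta,\theta')\ge c\rho|\theta-\theta'|$.

Condition (A) is verified in Appendix A. Condition (B) is the usual identifiability assumption. It holds for small enough $\Theta$ if some finite set of harmonics has a nonsingular Fisher matrix. For a detector network, $A_n$ is a vector and nothing else changes.

Throughout, $c$ and $C$ are positive constants independent of $\rho$, and $\asymp$ means equality up to such factors.

## III. Results

### A. The likelihood has a cusp

**Theorem 1.** *With the other parameters fixed, $d^2(\Gamma,0)=K|\Gamma|\,[1+o(1)]$ as $\Gamma\to0$, uniformly in $\rho$, where*

$$K=\frac{3\pi^2}{2}\rho^2b^2\int w\,f^{1/3}df. \tag{9}$$

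*The Fisher information from the harmonics $n\le n_c$ diverges as*

$$\mathcal F(n_c)\simeq\frac{3\pi^2}{2}\rho^2b^4\,n_c^{2/3}\int w\,f^{2/3}df. \tag{10}$$

*Proof.* Equations (1), (6) and (8) give

$$d^2=2\rho^2\sum_n n^{-5/3}\int|A_n|^2\big[1-\cos(\pi\Gamma f\tau_n^2)\big]df. \tag{11}$$

Put $n=x|\Gamma|^{-3/2}$ and fix $R>1$. For $x<1/R$ the bracket is at most $C\Gamma^2n^{4/3}$, and for $x>R$ it is at most $2$. Each of these ranges contributes at most $C\rho^2|\Gamma|R^{-2/3}$.

After division by $\rho^2|\Gamma|$, the remaining terms form a convergent Riemann sum, with phase tending to $\pm\pi b^2f^{1/3}x^{2/3}$. Let $R\to\infty$ and use

$$\int_0^\infty x^{-5/3}\big[1-\cos(yx^{2/3})\big]dx=\frac{3\pi|y|}{4}.$$

This gives Eq. (9). The $n$th term of the Fisher information is asymptotic to $\pi^2\rho^2b^4n^{-1/3}\int wf^{2/3}df$, and summing gives Eq. (10). ∎

Equation (11) holds at every SNR and needs no threshold. Its orientation-averaged slope is, by Appendix A,

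$$K=\pi^2\mathcal E\int f\,W(f)\,\mathcal P(f)\,df,\qquad W=\frac{2}{5\pi^2D_L^2f^2S(f)}. \tag{12}$$

Here $W$ converts radiated energy to squared SNR [18], and $\mathcal P$ is the normalized parabolic spectrum:

$$\mathcal P\,df=\frac{144}{425}z^{5/2}G(z)\,dz,\qquad z=\Big(\frac f{2f_p}\Big)^{2/3},\qquad G=(4z{\rm Ai}'+{\rm Ai})^2+\Big(16z^3+\frac13\Big){\rm Ai}^2. \tag{13}$$

Keep the other parameters fixed and take $\rho\to\infty$. The zero-noise posterior for a flat prior tends to the Laplace density $\propto e^{-K|\Gamma|/2}$, with standard deviation

$$\sigma_\Gamma=2\sqrt2/K. \tag{14}$$

The lemma below supplies the domination needed for this limit.

With noise, note that $d$ depends only on $\Gamma-\Gamma'$. In the variable $v=K\Gamma$, the increments of $Z$ therefore have limiting variance $|v-v'|$. The finite-dimensional distributions of $\ln\Lambda$ converge to those of $B(v)-|v|/2$, where $B$ is a two-sided Brownian motion. For this limiting likelihood, the maximizer and the posterior mean have mean-square errors $26$ and $16\zeta(3)$ [15,16]. These correspond to errors of $5.1/K$ and $4.4/K$, so a zero-noise injection understates the scatter.

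### B. Unknown binary parameters

Correlations degrade the errors of Ref. [1] by more than an order of magnitude, so they could in principle remove the cusp. The following estimate, proved in Appendix B, shows that they do not.

**Lemma.** *For any two points of $\Theta$,*

$$\frac{d^2}{\rho^2}\asymp|\Delta\alpha|^{2/3}+|\Delta\beta|+\Delta\gamma^2\ln\frac1{|\Delta\gamma|}+|\Delta\xi|^2. \tag{15}$$

The reason is that no vacuum parameter produces a phase proportional to $n^{2/3}$. The orbital phase $\alpha$ is the only parameter that competes with LSA at leading order, and its effect can be bounded explicitly (Appendix C).

**Theorem 2.** *Let the true signal have $\Gamma=0$. Let $d_{\min}(\Gamma)$ be its distance from the closest template in $\Theta$ with acceleration $\Gamma$. Then*

$$\frac K4\le\liminf_{\Gamma\to0}\frac{d_{\min}^2}{|\Gamma|}\le\limsup_{\Gamma\to0}\frac{d_{\min}^2}{|\Gamma|}\le K. \tag{16}$$

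The bound holds for any finite number of nuisance parameters and any noise curve. We can now state the attainable precision in noise. Let $\Phi$ denote the normal distribution function.

**Theorem 3.** *(a) For every estimator $\hat\Gamma$ and fixed $x>0$, even if the other parameters are known,*

$$\max_{\Gamma\in\{0,\,x/K\}}\Pr\Big(|\hat\Gamma-\Gamma|\ge\frac{x}{2K}\Big)\ge\Phi\Big(-\frac{\sqrt x}{2}\Big)-o(1)\qquad(\rho\to\infty). \tag{17}$$

*(b) Let $\hat\Gamma$ be obtained by maximizing the likelihood over all parameters in $\Theta$. For all $\rho,r>0$, with probability at least $1-Ce^{-cr^2}$,*

$$|\hat\Gamma-\Gamma|\le C\Big(\frac{r^2}{\rho^2}+|\Gamma|\,\frac r\rho\Big). \tag{18}$$

For part (a), an estimator with error below $x/2K$ distinguishes the two values of $\Gamma$. No test between two signals at distance $d$ in Gaussian noise has average error probability below $\Phi(-d/2)$, and $d^2\to x$ by Theorem 1. Part (b) is proved in Appendix D.

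The second term of Eq. (18) is an ordinary fractional error, inherited from the uncertainty in $b$. It is negligible near the detection threshold. The smallest measurable acceleration thus scales as $\rho^{-2}$, and this exponent is optimal.

### C. Comparison with recent results

The squared SNR of harmonic $n$ is asymptotically $c_0n^{-5/3}$, with $c_0=\rho^2\int w\,df$. The cut of Ref. [1] therefore keeps

$$n_c\simeq(2c_0)^{3/5}\propto\rho^{6/5}$$

harmonics. Each discarded harmonic is weak, but together they have squared SNR $\frac32c_0n_c^{-2/3}=\frac34n_c$, which is large.

By Eq. (10), the cut gives $\sigma_{\rm cut}=\mathcal F(n_c)^{-1/2}\propto\rho^{-7/5}$. Since $2(1-\cos y)\le y^2$, the retained harmonics satisfy $d^2\le\mathcal F(n_c)\Gamma^2$. The argument for Theorem 3(a) then shows that no estimator using only those harmonics has a better rate.

Combining Eqs. (9), (10) and (14),

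$$\frac{\sigma_{\rm cut}}{\sigma_\Gamma}\simeq\pi\sqrt{\frac{3\chi n_c}{32}}\approx0.96\sqrt{\chi n_c},\qquad \chi=\frac{\big(\int wf^{1/3}df\big)^2}{\int w\,df\,\int wf^{2/3}df}. \tag{19}$$

The factor $\chi$ is close to one when the in-band burst spectrum is narrow. Starting the waveform when harmonic $n_c$ enters the band keeps $n\le n_cf/f_0$ at frequency $f$. This changes $\mathcal F$ by a bounded factor, so that prescription also loses a factor $\propto\rho^{3/5}$.

The start time should instead be set by the *total* omitted SNR. Suppose that the whitened signal earlier than time $T$ before merger has norm at most $\delta$ throughout the prior. Replacing those data by pure noise changes the probability of any event by at most the total-variation distance,

$$2\Phi(\delta/2)-1\le\delta/\sqrt{2\pi}. \tag{20}$$

This holds for any waveform model and any SNR.

In our model the omitted part is $n>fT^3/b^3$ at leading order. Its squared SNR is $\frac32\rho^2b^2T^{-2}\int wf^{-2/3}df\le K/(\pi^2f_0T^2)$. A duration $T_*/\delta$ is therefore sufficient, where

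$$T_*=\frac1\pi\sqrt{K/f_0}\;\propto\rho. \tag{21}$$

Conversely, summing over $n\le fT^3/b^3$ gives $\mathcal F\le f_{\max}KT^2$ at leading order. An error of order $1/K$ thus requires a duration proportional to $\rho$.

### D. Dependence on eccentricity

For a closed form, take $S$ constant above $f_0$ and $f_{\max}\gg f_0$, and average over orientations. Let $e_0$ be the eccentricity when $2F=f_0$. By Eq. (2), the value of $z$ at $f_0$ is

$$z_0=\frac{1-e_0^2}{e_0^{12/19}}\Big(\frac{425}{304+121e_0^2}\Big)^{870/2299}. \tag{22}$$

Consider a circular binary with the same masses and distance. Let $\rho_c$ be its SNR, and let $\tau_0$ and $E_0$ be its time to merger and binding energy at $f_0$. Then $f^2WE_0=2f_0^2\rho_c^2$ and $\mathcal E=(768/425)^2z_0^7E_0\tau_0^2$. Equation (12) becomes

$$K=2\pi^2\,\frac{144}{425}\Big(\frac{768}{425}\Big)^2\rho_c^2f_0\tau_0^2\;z_0^{17/2}H(z_0),\qquad H(z)=\int_z^\infty yG(y)\,dy. \tag{23}$$

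With $Y={\rm Ai}^2$, the Airy equation gives $G=8z^2Y''+4zY'+\frac43Y$. Integration by parts yields

$$H=-16z^3{\rm Ai\,Ai}'+20z^2{\rm Ai}^2+\tfrac{124}{9}\big(z{\rm Ai}'^2-z^2{\rm Ai}^2-{\rm Ai\,Ai}'\big). \tag{24}$$

At $z_0=2.5,\,3,\,3.2,\,3.5$, the product $z_0^{17/2}H$ is approximately $343,\,492,\,499,\,454$. It peaks near $z_0=3.14$. Independently of the masses, the optimum is

$$e_0\approx0.19,\qquad K\approx1.1\times10^4\rho_c^2f_0\tau_0^2,\qquad T_*\approx33\rho_c\tau_0. \tag{25}$$

For the circular binary, the Fisher error with the other parameters fixed is $\sqrt{15/2}/(\pi\rho_cf_0\tau_0^2)$. The leading-order enhancement over it is about $3\times10^3\rho_c$.

This coefficient is idealized. Real detectors are much less sensitive near $f_0$, so it should not be compared directly with the marginalized factors of Ref. [1]. For a real noise curve, Eq. (12) should be used.

### E. Range of validity

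The limit $\rho\to\infty$ in the harmonic model has two physical boundaries.

First, the signal at $T_*$ must be near-parabolic. In the example above, $\epsilon(T_*)\approx(5/\rho_c)^2$, and the expansion (4) proceeds in powers of $\epsilon^{1/2}$. At small $e_0$ the burst spectrum lies mostly below the band, and the asymptotic regime starts at much higher SNR. In particular, we do not claim to predict the posterior of the $e_{20}=0.1$ reference injection of Ref. [1].

Second, the early signal consists of discrete bursts. By Eq. (4), periastron passage $j=0,1,\dots$ occurs at leading order at

$$\tau_j^2=\frac{\tau_b^2}{j+\kappa},\qquad \tau_b^2=\tfrac12f_p\tau_p^3,\qquad 0<\kappa\le1.$$

Each burst has squared SNR $\rho_1^2=\mathcal E\tau_b^{-2}\int W\mathcal P\,df$. For this train of nonoverlapping bursts, with the other parameters fixed, Appendix E proves

$$\big|d^2-K|\Gamma|\big|\le6\rho_1\sqrt{K|\Gamma|/\pi}+4\rho_1^2. \tag{26}$$

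The slope $K$ is again Eq. (12), now obtained without a harmonic decomposition.

On the relevant scale $K|\Gamma|\sim1$, the cusp law thus has relative error $O(\rho_1)$. Once individual bursts are detectable, the finite Fisher information of the train takes over and the ordinary $1/\rho$ scaling resumes.

The change in $\epsilon$ per orbit is $\epsilon_1=(340\pi/3)(m_1m_2/M^2)(M/p_\infty)^{5/2}$. The two boundaries amount to $\epsilon_1\ll\epsilon(T_*)\ll1$, and are separated by a factor of order $\epsilon_1^{-1/2}$ in SNR. For $e_0=0.19$ and $f_0=20$ Hz, this factor is about $17$ for $20+20\,M_\odot$ and $160$ for $1.4+1.4\,M_\odot$.

## IV. Discussion

For the leading-order adiabatic inspiral with orthogonal harmonics, we have shown the following.

1. The smallest measurable LSA scales as ${\rm SNR}^{-2}$. Maximum likelihood attains this rate with the binary parameters unknown, and no estimator improves on it.
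2. The likelihood has a cusp with slope given by Eq. (12). Degeneracies asymptotically cost at most a factor of four in this slope.
3. Keeping only individually detectable harmonics gives ${\rm SNR}^{-7/5}$. The optimal rate is recovered by starting the analysis where the total omitted SNR is at most of order one.

The first statement turns the SNR trend noticed in Ref. [1] into a sharp law. The third shows that the strategy proposed there can be improved substantially.

The proof of Theorem 1 also applies to a delay $\lambda\tau^s$ with $s>1$. Setting $n=x|\lambda|^{-3/s}$ gives $d^2\propto\rho^2|\lambda|^{2/s}$ with the other parameters fixed. For a jerk, $s=3$, the leading phase is proportional to $n$ and is degenerate with $\alpha$.

The results have limits. We have verified (A) only at leading post-Newtonian order, and we have not computed finite-SNR corrections to Eq. (16). Those corrections may decay slowly, because of the logarithm in Eq. (15). The binary must also have evolved under radiation reaction alone for a time of order $T_*$, with a constant acceleration and $|\Gamma|T_*\ll1$. Late formation or tidal forcing by the perturber would limit the gain. Exploiting it will require waveforms that remain accurate through the near-parabolic phase.

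## Appendix A: Waveform at large harmonic number

**Phase.** Up to a constant, the stationary phase is $2\pi f(t_c-\tau_n)-n(\ell_0+2\pi N)$, where $\ell_0$ is the mean anomaly at $e=1$. The condition $nF=f$ gives $\epsilon=(f/nf_p)^{2/3}[1+O(n^{-2/3})]$. Equations (4) and (5) then give the vacuum phase

$$-n\ell_0-3\pi b\,n^{1/3}f^{2/3}+O(1).$$

Equation (1) adds

$$\pi\Gamma b^2n^{2/3}f^{1/3}+2\pi\Gamma b\tau_c\,n^{1/3}f^{2/3}+O(1).$$

The $O(1)$ terms are analytic in $n^{-1/3}$, $f$ and the parameters, so their parameter derivatives are bounded. We absorb them into $A_n$.

**Amplitude.** Let $J=J_n(ne)$ and $J'=J_n'(ne)$. After the Bessel recurrences are applied, the quadrupole harmonics of Ref. [19] are orientation-dependent linear combinations of $J/n$ and

$$U=\frac{4\epsilon J'}{e}-\frac{2(2-e^2)J}{ne^2},\qquad V=\sqrt\epsilon\,\Big(\frac{4\epsilon J}{e^2}-\frac{4J'}{ne}\Big).$$

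Their common prefactor in $\tilde h_n$ is proportional to $m_1m_2a^2f^2/[MD_Ln(n\dot F)^{1/2}]$, which scales as $n^{1/2}$ at fixed $f$.

Put $\mu=(2/n)^{1/3}$, so that $\epsilon/\mu^2\to z$. Uniformly for $z$ in compact sets, $J/\mu\to{\rm Ai}(z)$ and $J'/\mu^2\to-{\rm Ai}'(z)$ [20]. Hence

$$\mu^{-4}\,(U,\;V,\;J/n)\to\big(-4z{\rm Ai}'-{\rm Ai},\;\;4z^{3/2}{\rm Ai},\;\;{\rm Ai}/2\big).$$

This gives the factor $n^{1/2}n^{-4/3}=n^{-5/6}$ and the uniform limit $w$. The limit is analytic in $f$ apart from the factor $1/S$. It is nonzero unless the detector is blind to the source, which we exclude.

A parameter derivative changes $\epsilon$ by $O(\epsilon)$. Bessel's equation gives $J''=-J'/(ne)+\epsilon J/e^2=O(\mu^3)$. Therefore $\epsilon\,\partial_\epsilon J=O(\mu)$ and $\epsilon\,\partial_\epsilon J'=O(\mu^2)$, the same orders as $J$ and $J'$. This proves (A).

**Normalization.** The power in harmonic $n$ is proportional to [19]

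$$g_n=\frac{n^4}{32}\Big(U^2+V^2+\frac{4J^2}{3n^2}\Big)\simeq\frac{z^2G(z)}{2\epsilon^2},\qquad \sum_ng_n\simeq\frac{425}{96}\,\epsilon^{-7/2}.$$

The fraction of power in that harmonic is thus $F\mathcal P(f)$, with $\mathcal P$ as in Eq. (13). This agrees with Ref. [11].

At fixed $n$, the binding energy is $E\simeq\mathcal Eb^{-2}(f/n)^{2/3}$, so $dE_n/df\simeq\frac23\mathcal PE/n$. The orientation average is therefore $\rho^2w=\frac23\mathcal Eb^{-2}f^{2/3}W\mathcal P$. Inserting this in Eq. (9) gives Eq. (12).

## Appendix B: Proof of the lemma

Define $\Delta\phi_n=\Delta\alpha\,n+\Delta\beta\,n^{2/3}f^{1/3}+\Delta\gamma\,n^{1/3}f^{2/3}$ and

$$\mathcal D^2=\sum_nn^{-5/3}\int|A_n(f;\theta)|^2\,|e^{i\Delta\phi_n}-1|^2df.$$

Condition (A) and the triangle inequality give $|d/\rho-\mathcal D|\le C|\Delta\theta|$. Together with (B), this gives $d/\rho\asymp\mathcal D+|\Delta\theta|$.

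For $|x|\le1/2$, splitting the sum at $n=|x|^{-1/s}$ shows that

$$\sum_nn^{-5/3}\min(1,x^2n^{2s})\asymp\begin{cases}|x|^{2/3},&s=1,\\ |x|,&s=2/3,\\ x^2\ln(1/|x|),&s=1/3.\end{cases} \tag{B1}$$

The upper bound in Eq. (15) follows by applying the triangle inequality to the three terms of $\Delta\phi_n$.

For the lower bound, choose a sub-band on which $|A_n|^2\ge c$ for all $n>n_1$. Put $v=f^{1/3}$, and call the resulting interval $\mathcal I$. We claim that for all real $y_0,y_1,y_2$,

$$\int_{\mathcal I}|e^{i(y_0+y_1v+y_2v^2)}-1|^2dv\ge c\min(1,y_1^2+y_2^2). \tag{B2}$$

The minimum of the left side over $y_0$ is $2|\mathcal I|-2\big|\int_{\mathcal I}e^{i(y_1v+y_2v^2)}dv\big|$. This function of $(y_1,y_2)$ has three properties:

- It is continuous, and positive away from the origin.
- Near the origin, its leading term is the positive definite form $|\mathcal I|\,{\rm Var}(y_1v+y_2v^2)$, with $v$ uniform on $\mathcal I$.
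- At infinity it tends to $2|\mathcal I|$, by van der Corput's lemma.

Together these prove Eq. (B2).

Apply Eq. (B2) to each $n>n_1$ and use Eq. (B1). The omitted terms $n\le n_1$ amount to at most $C|\Delta\theta|^2$, so

$$|\Delta\beta|+\Delta\gamma^2\ln(1/|\Delta\gamma|)\le C(\mathcal D^2+|\Delta\theta|^2). \tag{B3}$$

Finally, remove the $\beta$ and $\gamma$ terms from $\Delta\phi_n$ by the triangle inequality. Equations (B1) and (B3) give

$$\sum_nn^{-5/3}|e^{in\Delta\alpha}-1|^2\le C(\mathcal D^2+|\Delta\theta|^2).$$

The terms with $n\le1/|\Delta\alpha|$ alone contribute at least $c|\Delta\alpha|^{2/3}$. ∎

## Appendix C: Proof of Theorem 2

The upper bound is Theorem 1. It also shows that the closest template has $d^2\le C\rho^2|\Gamma|$. By the lemma, that template satisfies

$$\Delta\alpha=O(|\Gamma|^{3/2}),\qquad\Delta\gamma=o(|\Gamma|^{1/2}),\qquad\Delta\theta\to0.$$

Take a sequence attaining the lower limit, along which the sign of $\Gamma$ is fixed and $\Delta\alpha/|\Gamma|^{3/2}$ converges. Keep only the harmonics with $n|\Gamma|^{3/2}\in[1/R,R]$. For these, $\Delta\gamma\,n^{1/3}$ and the change in $A_n$ tend to zero uniformly.

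Take the Riemann-sum limit, then let $R\to\infty$ and substitute $y^2=\pi b^2f^{1/3}(n|\Gamma|^{3/2})^{2/3}$. This gives

$$\liminf\frac{d_{\min}^2}{|\Gamma|}\ge3\pi\rho^2b^2\int wf^{1/3}I(\lambda_f)\,df,\qquad I(\lambda)=2\int_0^\infty\frac{1-\cos(y^2+\lambda y^3)}{y^3}\,dy,$$

for some real numbers $\lambda_f$. By Eq. (9), it suffices to prove that $I(\lambda)\ge\pi/8\approx0.3927$ for every $\lambda$.

We use the following fact. If $m\ge0$ is nonincreasing and integrable at infinity, then

$$\int_0^\infty(1-\cos v)\,m(v)\,dv\ge\int_1^\infty m(v)\,dv. \tag{C1}$$

For the indicator of $[0,v_0]$ this reads $v_0-\sin v_0\ge\max(v_0-1,0)$. The general case follows by superposition.

**Case $\lambda\ge0$.** Put $v=y^2+\lambda y^3$. The density $2y^{-3}dy/dv$ is decreasing, and $v=1$ occurs at some $y_1\le1$. Equation (C1) gives $I\ge y_1^{-2}\ge1$.

**Case $\lambda=-1/L$ with $0<L\le3$.** On $y>L$, apply Eq. (C1) with $v=y^2(y/L-1)$. This range contributes at least $q=y_1^{-2}$, where $v(y_1)=1$, or equivalently $q(1+q)^2=L^{-2}$.

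On $y<L$, the phase $\phi=y^2(1-y/L)$ is at most $4/3$. Hence $1-\cos\phi\ge\frac12\phi^2(1-\phi^2/12)\ge\frac{23}{54}\phi^2$, and this range contributes at least $23L^2/324$. Therefore

$$I\ge q+\frac{0.07}{q(1+q)^2}.$$

If $q\le1/3$, this is at least $2\sqrt{0.07\cdot9/16}>0.396$. If $1/3<q<0.4$, it is at least $1/3+0.07/0.784>0.42$. If $q\ge0.4$, the claim is immediate.

**Case $\lambda=-1/L$ with $L>3$.** On $0<y<3/2$, the phase lies between $y^2(1-y/3)$ and $\pi$. Since $1-\cos\phi$ increases on $[0,\pi]$,

$$I\ge\frac{23}{27}\int_0^{3/2}y(1-y/3)^2dy=\frac{23}{27}\cdot\frac{33}{64}>0.43.\qquad∎$$

## Appendix D: Proof of Theorem 3(b)

We use the standard entropy-and-shells argument for maximum likelihood. Let $k=\dim\theta$.

The square roots of the four terms in Eq. (15) are the functions $x^{1/3}$, $x^{1/2}$, $x\sqrt{\ln(1/x)}$ and $x$. Each is increasing on $[0,1/2]$ and satisfies $g(tx)\le Ct^{1/3}g(x)$ for $0<t\le1$.

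By the lower bound in the lemma, the ball $d(\theta,\theta_0)\le R$ lies in a box whose half-sides obey $\rho\,g(x)\le CR$. For $0<\eta\le R$, divide each side into $\lceil(CR/\eta)^3\rceil$ equal parts. By the upper bound, each cell has $d$-diameter at most $\eta$. The ball is thus covered by $(CR/\eta)^{3k}$ such cells, independently of $\rho$.

Dudley's inequality bounds the expected supremum of a centered Gaussian field by a constant times the integral of $\sqrt{\ln(\text{covering number})}$ [21]. Here it gives

$$\mathbb E\sup_{d\le R}Z\le C\sqrt k\,R.$$

The Borell–TIS inequality [21] states that the supremum exceeds its mean by $tR$ with probability at most $e^{-t^2/2}$.

By Eq. (7), the maximizer $\hat\theta$ satisfies $Z(\hat\theta)\ge\frac12d^2(\hat\theta,\theta_0)$. If $R/2\le d(\hat\theta,\theta_0)\le R$, then $\sup_{d\le R}Z\ge R^2/8$. For $R\ge16C\sqrt k$, this event has probability at most $e^{-R^2/512}$. Summing over $R=2r,4r,\dots$ gives

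$$\Pr[d(\hat\theta,\theta_0)\ge r]\le Ce^{-cr^2},$$

where $C$ is enlarged to cover small $r$.

On the complementary event, the lemma gives $|\Delta\beta|\le Cr^2/\rho^2$, and (B) gives $|\Delta b|\le Cr/\rho$. Equation (18) follows from the identity $\pi\hat b^2(\hat\Gamma-\Gamma)=\Delta\beta-\pi\Gamma(\hat b^2-b^2)$. ∎

## Appendix E: Discrete bursts

LSA delays burst $j$ by $\Gamma\tau_j^2/2$. Put $\nu=\pi|\Gamma|f\tau_b^2$ and $g(x)=1-\cos(\nu/x)$. Let $\langle\cdot\rangle$ denote the frequency average with weight $W\mathcal P$. Then

$$d^2=2\rho_1^2\Big\langle\sum_{j\ge0}g(j+\kappa)\Big\rangle,\qquad\int_0^\infty g\,dx=\frac{\pi\nu}{2},\qquad K|\Gamma|=\pi\rho_1^2\langle\nu\rangle.$$

Let $x_0$ be the first point $j+\kappa$ not below $\sqrt\nu$, so that $x_0\le\sqrt\nu+1$. Below $x_0$, both the sum and the integral lie in $[0,2x_0]$. From $x_0$ onward, they differ by at most $\int_{x_0}^\infty|g'|\,dx\le\nu/x_0\le\sqrt\nu$.

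The total difference is therefore at most $3\sqrt\nu+2$. Averaging, and using $\langle\sqrt\nu\rangle\le\langle\nu\rangle^{1/2}$, gives Eq. (26). ∎

## References

[1] J. Takátsy, A. Puecher, G. Morras and L. Zwick, arXiv:2611.13197.

[2] Z. Xuan, S. Naoz and X. Chen, Phys. Rev. D **107**, 043009 (2023).

[3] J. Takátsy *et al.*, arXiv:2505.09513.

[4] L. Zwick *et al.*, arXiv:2511.04540.

[5] J. Samsing, K. Hendriks, L. Zwick, D. J. D'Orazio and B. Liu, arXiv:2403.05625.

[6] I. Romero-Shaw, N. Loutrel and M. Zevin, arXiv:2211.07278.

[7] S. Roy and J. Janquart, arXiv:2606.08838.

[8] L. Pompili, A. Gamboa and A. Buonanno, arXiv:2606.28156.

[9] M. A. Ansari *et al.*, arXiv:2610.08459.

[10] K. Kyutoku and N. Seto, arXiv:1312.2953.

[11] C. P. L. Berry and J. R. Gair, arXiv:1010.3865; M. Turner, Astrophys. J. **216**, 610 (1977).

[12] B. Kocsis and J. Levin, arXiv:1109.4170.

[13] L. Pompili, A. Gamboa and A. Buonanno, arXiv:2605.28716.

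[14] D. Nicholson and A. Vecchio, arXiv:gr-qc/9705064.

[15] I. A. Ibragimov and R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory* (Springer, 1981).

[16] H. Rubin and K.-S. Song, Ann. Statist. **23**, 732 (1995); see also S. Dachian, arXiv:0907.0440.

[17] P. C. Peters, Phys. Rev. **136**, B1224 (1964).

[18] É. É. Flanagan and S. A. Hughes, Phys. Rev. D **57**, 4535 (1998).

[19] P. C. Peters and J. Mathews, Phys. Rev. **131**, 435 (1963).

[20] *NIST Digital Library of Mathematical Functions*, §§10.19(iii) and 10.20.

[21] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Theorems 1.3.3 and 2.1.1.
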